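\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
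\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Enhancements of categories of compact objects]{Uniqueness and non-uniqueness of enhancements for categories of compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a Grothendieck abelian category. Its derived category $\D(\cG)$ has a unique enhancement, but for the subcategory $\D(\cG)^c$ of compact objects this has been known only under additional hypotheses. We show that uniqueness fails in general, even for comodules over a coalgebra, and that it holds whenever $\D(\cG)$ is compactly generated. The counterexample comes from a realization theorem: over a field, every thick subcategory of a category of the form $\D(\cG)^c$ is again of this form.
\end{abstract}

\maketitle

\section{Introduction}

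Let $\cG$ be a Grothendieck abelian category, linear over a commutative ring $k$. Does the triangulated category $\D(\cG)^c$ of compact objects in its unbounded derived category have a unique enhancement? For quasi-coherent sheaves on a quasi-projective scheme the compact objects are the perfect complexes, and in that setting the problem goes back to Bondal--Larsen--Lunts \cite{BLL}.

There are two ways to read the question. An \emph{enhancement} of a triangulated category $\cS$ can be a pretriangulated dg category over $k$, or a stable $\infty$-category. In both cases it comes with a triangulated equivalence between its homotopy category and $\cS$, which is $k$-linear in the dg case. The enhancement is \emph{unique} if any two are connected by quasi-equivalences, respectively are equivalent as $\infty$-categories. Our results hold in both senses.

For $\D(\cG)$ itself, uniqueness is known for every $\cG$, by work of Lunts--Orlov \cite{LO}, Canonaco--Stellari \cite{CS} and Antieau \cite{Ant}. Canonaco--Neeman--Stellari \cite{CNS} extended this to the bounded and unbounded derived categories of all abelian categories, and to perfect complexes on quasi-compact and quasi-separated schemes.

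The known results on $\D(\cG)^c$ are more restrictive. Lunts and Orlov assume that $\cG$ has generators that are compact in $\D(\cG)$. Canonaco and Stellari \cite[Thm.~B]{CS} assume that $\cG$ has a set of noetherian generators, closed under finite sums and kernels of epimorphisms, with the following vanishing property: for each generator $A$ there is an $N>0$ such that $\Ext^N(A,A')=0$ for all generators $A'$. Antieau assumes that the connective part of the derived category is compactly generated. We refer to \cite{CSsurvey} for a survey of the subject. Our first result says that some hypothesis is needed.

\begin{theorem}\label{T:negative}
Let $k$ be a field and let $K=k(t_1,\dots,t_7)$. There is a $K$-coalgebra whose category of comodules $\cG$ has the following property: $\D(\cG)^c$ has two $k$-linear dg enhancements whose underlying stable $\infty$-categories are not equivalent.
\end{theorem}

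Passing to a residue field, we obtain a counterexample over every non-zero commutative ring. The finite-dimensional comodules satisfy all the conditions of Canonaco and Stellari except the vanishing property, so that property cannot be removed from their theorem.

In the example, the compact objects do not generate $\D(\cG)$. Our second result shows that this is unavoidable.

\begin{theorem}\label{T:positive}
Let $\cG$ be a Grothendieck abelian category. If $\D(\cG)$ is compactly generated, then $\D(\cG)^c$ has a unique enhancement.
\end{theorem}

Here there is no finiteness condition on $\cG$, and the compact generators need not be related to the standard t-structure in any way. The proof recovers the injective objects of $\cG$ from the cohomological functors that they represent on $\D(\cG)^c$, as in Krause's theory of purity \cite{Kra00}. It then rebuilds the bounded derived category from the injectives, as in \cite[\S1.3.3]{HA}. The main point is that the necessary resolutions converge in the ind-completion of \emph{every} enhancement.

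Recall that an algebraic stack $X$ is \emph{affine-pointed} if every morphism from the spectrum of a field to $X$ is affine.

\begin{corollary}\label{C:stacks}
Let $X$ be an algebraic stack such that $\Dqc(X)$ is compactly generated. Assume that $X$ is quasi-compact with affine diagonal, or noetherian and affine-pointed. Then $\Dqc(X)^c$ has a unique enhancement.
\end{corollary}

Indeed, under these hypotheses $\Dqc(X)\simeq\D(\QCoh(X))$, by a theorem of Hall--Neeman--Rydh \cite[Thm.~1.2]{HNR}. For instance, the corollary applies to every quasi-compact stack with quasi-finite affine diagonal \cite[Thm.~A]{HR}. When $X$ has finite cohomological dimension, $\Dqc(X)^c$ is the category of perfect complexes.

\subsection*{Prescribing the compact objects}
We deduce Theorem \ref{T:negative} from the following general construction.

\begin{theorem}\label{T:realization}
Let $\cA$ be a Grothendieck abelian category, linear over a field $K$, and let $\cS$ be a thick subcategory of $\D(\cA)^c$. There are a $K$-linear Grothendieck abelian category $\cG$ and an exact $K$-linear functor $i_*\colon\cA\to\cG$ such that
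\begin{enumerate}
\item the induced functor $\D(\cA)\to\D(\cG)$ is fully faithful;
\item it restricts to an equivalence $\cS\simeq\D(\cG)^c$; and
\item if $\cA$ is locally noetherian or locally finite, then so is $\cG$.
\end{enumerate}
\end{theorem}

Thus every admissible subcategory of the derived category of a smooth projective variety is of the form $\D(\cG)^c$ with $\cG$ locally noetherian.

We obtain $\cG$ by gluing $\cA$ to a locally finite category whose derived category has no non-zero compact objects. That such categories exist is due to Hall--Neeman--Rydh \cite[Prop.~3.1]{HNR}. The gluing functor is chosen so that its derived functor fails to preserve coproducts, and so that the failure is invisible precisely to the objects of $\cS$.

\subsection*{Exotic enhancements}
To apply Theorem \ref{T:realization} we need a category $\cS$ with two enhancements. The examples of Schlichting \cite{Sch} and Rizzardo--Van den Bergh \cite{RV19} are periodic. They cannot be used here, because compact objects are bounded (Lemma \ref{L:bounded}). The topological equivalences of Dugger--Shipley \cite{DS} distinguish dg enhancements, but not stable $\infty$-categories.

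In Appendix \ref{A:kronecker} we show that the perfect derived category of a graded Kronecker quiver over $K$ will do. The argument uses two ideas of Rizzardo and Van den Bergh: twisting by a Hochschild cocycle of a rational function field \cite{RV19}, and the fact that a triangulation sees only the first few $A_\infty$-operations \cite{RV20}.

\section{Preliminaries}

Complexes are indexed cohomologically. We write $\tau$ for the canonical truncations and $\sigma$ for the brutal ones. A Grothendieck category is \emph{locally noetherian} (resp.\ \emph{locally finite}) if it is generated by objects that are noetherian (resp.\ of finite length). In a locally noetherian category, coproducts of injective objects are injective.

Let $\cG$ be a Grothendieck category. Every complex in $\cG$ has a K-injective resolution with injective terms. If a complex $X$ is the union of subcomplexes $X_0\subseteq X_1\subseteq\cdots$, then the sequence
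\begin{equation}\label{E:telescope}
0\longrightarrow\bigoplus_m X_m\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_m X_m\longrightarrow X\longrightarrow0
\end{equation}
is exact. Hence $\Hom(P,X)=\colim_m\Hom(P,X_m)$ for every compact $P\in\D(\cG)$.

\begin{lemma}\label{L:bounded}
Every compact object $P$ of $\D(\cG)$ has bounded cohomology. If $\cG$ is locally noetherian, then $P$ is isomorphic to a bounded complex of noetherian objects.
\end{lemma}

\begin{proof}
The complex $P$ is the union of its bounded subcomplexes $\sigma^{\geq-m}\tau^{\leq m}P$. Its identity therefore factors through one of them in $\D(\cG)$, which proves the first claim.

Assume that $\cG$ is locally noetherian, and suppose that $H^i(P)$ contains a strictly increasing chain $M_0\subset M_1\subset\cdots$, with union $M$. Choose embeddings $M/M_n\subseteq I_n$ with $I_n$ injective. On each $M_j$ almost all of the maps $M\to I_n$ vanish, so these maps define a morphism $M\to\bigoplus_n I_n$. The target is injective, so we obtain a morphism $P\to\bigoplus_n I_n[-i]$ all of whose components are non-zero. This contradicts compactness. Thus every $H^i(P)$ is noetherian.

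We may assume that $P$ is a bounded complex. By descending induction, choose noetherian subobjects $Q^i\subseteq P^i$ such that $Q^i\cap\ker d$ surjects onto $H^i(P)$ and $dQ^i=Q^{i+1}\cap dP^i$. Then $Q\to P$ is a quasi-isomorphism.
\end{proof}

We call an additive functor from $\D(\cG)$ to abelian groups \emph{continuous} if it preserves coproducts.

\begin{lemma}\label{L:continuous}
Let $F$, $F'$ and $F''$ be additive functors from $\D(\cG)$ to abelian groups.
\begin{enumerate}
\item If $F'\to F\to F''$ is exact and $F'$, $F''$ are continuous, then so is $F$. In particular, a subfunctor of a continuous functor is continuous.
\item If $F$ is continuous and $J$ is an acyclic complex, then
\[
\colim_m F(\sigma^{\geq-m}J)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the map $\bigoplus F(N_\alpha)\to F(\bigoplus N_\alpha)$ is always injective. Let $z$ be an element of its target. The image of $z$ under $F\to F''$ is fixed by the projector $e$ onto some finite subsum. Hence $z-ez$ comes from $F'(\bigoplus N_\alpha)=\bigoplus F'(N_\alpha)$, and $z$ lies in $\bigoplus F(N_\alpha)$.

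For (2), take $X_m=\sigma^{\geq-m}J$ in \eqref{E:telescope}. Then $1-\mathrm{shift}$ is invertible in $\D(\cG)$, and the colimit is the cokernel of $F(1-\mathrm{shift})$.
\end{proof}

We also need a standard consequence of Bousfield localization.

\begin{lemma}\label{L:detect}
Let $\cS$ be a thick subcategory of $\D(\cG)^c$. There is a complex $E$ such that a compact object $P$ lies in $\cS$ if and only if $\Hom(P,E)=0$.
\end{lemma}

\begin{proof}
The category $\D(\cG)$ is well generated \cite[Thm.~0.2]{NeeM}, so $\D(\cG)^c$ is essentially small \cite[Prop.~8.4.2]{NeeT}. For each compact $P$ there is a triangle $P'\to P\to E_P\to P'[1]$, where $P'$ lies in the localizing subcategory generated by $\cS$ and $\Hom(\cS,E_P)=0$. If $P\to E_P$ vanishes, then $P$ is a summand of $P'$, and so $P\in\cS$ by \cite[Lem.~2.2]{Nee92}. Take for $E$ the coproduct of the $E_P$, with $P$ running over the isomorphism classes of compact objects.
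\end{proof}

\section{The compactly generated case}

In this section we prove Theorem \ref{T:positive}. We treat the two kinds of enhancement together. Thus an enhancement is a stable $\infty$-category, which in the dg case carries a $k$-linear structure \cite{Coh}; in that case all functors below are $k$-linear. We write $\hom(X,Y)$ for the mapping complex or spectrum, and $\Hom(X,Y)$ for morphisms in the homotopy category.

Assume that $\D(\cG)$ is compactly generated. Let $\cD$ be its standard enhancement and put $\cS=\D(\cG)^c$. The cohomology functors on $\cD$ preserve filtered colimits \cite[Prop.~1.3.5.21]{HA}. So does $\Hom(X,-)$ for $X\in\cS$ \cite[Prop.~1.4.4.1]{HA}, and $\cD$ is the ind-completion of its subcategory of compact objects.

Let $\cC$ be any enhancement of $\cS$ and put $\cE=\Ind(\cC)$. Since $\cS$ is idempotent complete, the compact objects of $\cE$ are the objects of $\cC$. We identify the homotopy category of $\cC$ with $\cS$. Everything that we prove about $\cE$ applies in particular to $\cD$.

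For $Z\in\cE$, let $\cS/Z$ be the ordinary category of pairs $(X,x)$ with $X\in\cS$ and $x\in\Hom(X,Z)$. It is filtered. Define
\begin{equation}\label{E:cohomology}
H^n(Z)=\colim_{(X,x)\in\cS/Z}H^n(X)\in\cG.
\end{equation}
This is the extension of $H^n\colon\cC\to\cG$ that preserves filtered colimits, and for $\cE=\cD$ it is the usual cohomology. We have $H^n(Z)=H^0(Z[n])$. Every cofibre sequence in $\cE$ is a filtered colimit of cofibre sequences in $\cC$, so $H^0$ is homological. It also preserves coproducts.

\begin{lemma}\label{L:ghost}
Let $Z\in\cE$ and suppose that $H^n(Z)=0$ for all $n\geq m$. Then every object $X$ of $\cS/Z$ admits a morphism $X\to X'$ in $\cS/Z$ that vanishes on $H^n$ for all $n\geq m$.
\end{lemma}

\begin{proof}
We show, by descending induction on $n\geq m$, that there is a morphism $X\to X'$ in $\cS/Z$ such that the composite $X\to X'\to\tau^{\geq n}X'$ vanishes in $\D(\cG)$. The case $n=m$ gives the lemma. For $n\gg0$ we can take $X'=X$, by Lemma \ref{L:bounded}.

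Suppose that $X\to\tau^{\geq n+1}X'$ vanishes. Then $X\to\tau^{\geq n}X'$ lifts to a morphism $\xi\colon X\to H^n(X')[-n]$ in $\D(\cG)$. Since $X$ is compact,
\[
\colim_{X''\in\cS/Z}\Hom_{\D(\cG)}\bigl(X,H^n(X'')[-n]\bigr)=\Hom_{\D(\cG)}\bigl(X,H^n(Z)[-n]\bigr)=0.
\]
So $\xi$ is killed by some $X'\to X''$ in $\cS/Z$, and then $X\to\tau^{\geq n}X''$ vanishes.
\end{proof}

A sequence of morphisms in $\cS$ has a homotopy colimit both in $\cD$ and in $\cE$. This lets us pass information between the two categories.

\begin{lemma}\label{L:conservative}
Let $Z\in\cE$ and $m\in\Z$.
\begin{enumerate}
\item If $H^n(Z)=0$ for all $n$, then $Z=0$.
\item Suppose that $\Hom(U,Z)=0$ for every $U\in\cE$ whose cohomology vanishes in degrees $\geq m$. Then $H^n(Z)=0$ for all $n<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $(X_0,x)\in\cS/Z$. The objects of $\cS$ are bounded, so Lemma \ref{L:ghost} gives a sequence $X_0\to X_1\to\cdots$ in $\cS/Z$ in which every morphism vanishes on all cohomology. Its homotopy colimit in $\D(\cG)$ is acyclic, hence zero. As $X_0$ is compact, some $X_0\to X_j$ vanishes. Therefore $x=0$, and so $Z=0$.

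For (2), let $(X,x)\in\cS/Z$ and form $W=\tau^{\leq m-1}X$ in $\cD$. For $n<m$, the object $H^n(X)=H^n(W)$ is the colimit of the $H^n(X_0)$ with $X_0\in\cS/W$. By \eqref{E:cohomology}, it is enough to show that each of the resulting morphisms $X_0\to X$ of $\cS$ has zero composite with $x$.

By Lemma \ref{L:ghost}, applied in $\cD$, there is a sequence $X_0\to X_1\to\cdots$ in $\cS/W$ whose morphisms vanish on $H^n$ for $n\geq m$. Let $U$ be its homotopy colimit in $\cE$. Then $H^n(U)=0$ for $n\geq m$. The compatible morphisms $X_j\to X$ extend to a morphism $U\to X$ in $\cE$. Thus $X_0\to X\to Z$ factors through $U$, and vanishes by hypothesis.
\end{proof}

Let $\cI$ be the category of injective objects of $\cG$.

\begin{lemma}\label{L:injectives}
For each $I\in\cI$ there is an object $I_\cE\in\cE$ with $H^0(I_\cE)=I$ and $H^n(I_\cE)=0$ for $n\neq0$, such that
\[
H^0\colon\Hom(Z,I_\cE)\longrightarrow\Hom_\cG(H^0(Z),I)
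\]
is bijective for all $Z\in\cE$.
\end{lemma}

\begin{proof}
By Brown representability, the functor $\Hom_\cG(H^0(-),I)$ on $\cE$ is represented by an object $I_\cE$. The category $\cS/I_\cE$ is the category of pairs $(X,H^0(X)\to I)$, which does not depend on $\cE$. By \eqref{E:cohomology}, neither do the objects $H^n(I_\cE)$ and the universal morphism $H^0(I_\cE)\to I$. For $\cE=\cD$ the representing object is $I$ itself, and the result follows.
\end{proof}

In particular, $\hom(I_\cE,J_\cE)$ is concentrated in degree $0$, where it is $\Hom_\cG(I,J)$. So the objects $I_\cE$ span a full subcategory of $\cE$ that is equivalent to $\cI$, as a dg or spectral category. From now on we omit the subscript.

Let $\cM$ be the derived $\infty$-category of left $\cI$-modules, formed in a universe in which $\cI$ is small. There is an exact functor
\[
\rho\colon\cE^{\mathrm{op}}\longrightarrow\cM,\qquad\rho(Z)=\hom(Z,-)|_\cI,
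\]
and by Lemma \ref{L:injectives} it satisfies
\begin{equation}\label{E:rho}
\pi_n\rho(Z)=\Hom_\cG(H^n(Z),-)|_\cI.
\end{equation}
Let $\cE^b\subseteq\cE$ consist of the objects with bounded cohomology. Let $\cM^b\subseteq\cM$ consist of the objects that have finitely many non-zero homotopy modules, each of the form $\Hom_\cG(M,-)|_\cI$ with $M\in\cG$. Note that $\cM^b$ depends only on $\cG$.

\begin{proposition}\label{P:bounded}
The functor $\rho$ restricts to an equivalence $(\cE^b)^{\mathrm{op}}\simeq\cM^b$.
\end{proposition}

\begin{proof}
Call a tower $\cdots\to Q_{a+1}\to Q_a=0$ in $\cE$ \emph{injective} if the fibre of $Q_{m+1}\to Q_m$ has the form $I^m[-m]$ with $I^m\in\cI$, for every $m$. Let $Q$ be the limit of such a tower, and let $F_m$ be the fibre of $Q\to Q_m$. Then $F_m$ is a limit of finite extensions of the objects $I^j[-j]$ with $j\geq m$. If the cohomology of $U$ vanishes in degrees $\geq m$, then
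\[
\pi_i\hom(U,I^j[-j])=\Hom_\cG(H^{i+j}(U),I^j)=0\qquad(i\geq0,\ j\geq m).
\]
The vanishing of $\pi_i$ for all $i\geq0$ is preserved by extensions and limits, so $\Hom(U,F_m)=0$. Lemma \ref{L:conservative}(2) now shows that
\begin{equation}\label{E:converge}
H^n(Q)\to H^n(Q_m)\text{ is an isomorphism for }n\leq m-2.
\end{equation}
By \eqref{E:rho}, it follows that $\rho(Q)=\colim_m\rho(Q_m)$.

For $Z\in\cE$, consider the map $\hom(Z,Y)\to\hom(\rho(Y),\rho(Z))$. It is an equivalence for $Y\in\cI$ by Yoneda's lemma. Hence it is one for $Y=Q_m$ and, on passing to the limit, for $Y=Q$. To prove full faithfulness, it is therefore enough to write every $Y\in\cE^b$ as the limit of an injective tower.

Choose $a$ with $H^n(Y)=0$ for $n<a$, and put $Y_a=Y$. Suppose that $Y_m$ has been constructed and has no cohomology in degrees $<m$. An embedding $H^m(Y_m)\subseteq I^m$ gives a morphism $Y_m\to I^m[-m]$. Its fibre $Y_{m+1}$ has no cohomology in degrees $\leq m$. The cofibres $Q_m$ of the morphisms $Y_m\to Y$ form an injective tower. By \eqref{E:converge}, the morphism $Y\to\lim_mQ_m$ is an isomorphism on cohomology, so it is an equivalence by Lemma \ref{L:conservative}(1).

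Every object of $\cM^b$ is a finite extension of shifts of modules $\Hom_\cG(M,-)|_\cI$. For essential surjectivity, it thus suffices to find an object of $\cE$ whose cohomology is a given $M\in\cG$, placed in degree $0$. Let $M\to I^\bullet$ be an injective resolution. We construct an injective tower in which $Q_m$ has the same cohomology as the complex $I^0\to\cdots\to I^{m-1}$. Put $Q_0=0$ and $Q_1=I^0$. Given $Q_m$, the differential of $I^\bullet$ induces a morphism $H^{m-1}(Q_m)\to I^m$, and we let $Q_{m+1}$ be the fibre of the corresponding morphism $Q_m\to I^m[1-m]$. By \eqref{E:converge}, the limit of this tower is the required object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:positive}]
Applying Proposition \ref{P:bounded} to $\cD$ and to $\cE$, we obtain an equivalence $\Phi\colon\cD^b\to\cE^b$. The contravariant functor $M\mapsto\Hom_\cG(M,-)|_\cI$ is fully faithful, because every $M$ is the kernel of a morphism between injectives. So \eqref{E:rho} gives natural isomorphisms $H^n\circ\Phi\cong H^n$. By Lemma \ref{L:bounded}, the compact objects of $\cD$ and $\cE$ lie in $\cD^b$ and $\cE^b$. It remains to show that they correspond under $\Phi$.

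Let $X\in\cD^b$ and suppose that $\Phi(X)$ is compact in $\cE$. Write $X$ as a filtered colimit of compact objects $X_\lambda$ of $\cD$. The morphism $\colim\Phi(X_\lambda)\to\Phi(X)$ in $\cE$ is an isomorphism on cohomology, hence an equivalence by Lemma \ref{L:conservative}(1). Therefore $\Phi(X)$ is a retract of some $\Phi(X_\lambda)$. It follows that $X$ is a retract of $X_\lambda$, and so is compact. The same argument applies to $\Phi^{-1}$. Thus $\Phi$ identifies the standard enhancement of $\D(\cG)^c$ with $\cC$.
\end{proof}

\section{The case of locally small modules}\label{S:ls}

For the rest of the paper, $K$ is a field. Let
\[
R=K[x_0,x_1,x_2,\dots]/(x_0^2,x_1^2,x_2^2,\dots).
\]
Following \cite[\S3]{HNR}, we say that an $R$-module is \emph{locally small} if each of its elements is killed by almost all of the $x_n$. Such modules are closed under submodules, quotients and direct sums, and the finitely generated ones are finite-dimensional. So they form a locally finite Grothendieck category $\cL$.

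We will measure failures of continuity on $\D(\cL)$ by means of acyclic complexes of injectives; compare \cite{Kra05}. These are plentiful.

\begin{lemma}\label{L:periodic}
Let $I$ be an injective object of $\cL$ and let $n\geq0$. The complex
\[
J(I,n)=\bigl(\cdots\xrightarrow{x_n}I\xrightarrow{x_n}I\xrightarrow{x_n}\cdots\bigr)
\]
is acyclic. Equivalently, $I$ is free over $K[x_n]/(x_n^2)$.
\end{lemma}

\begin{proof}
Let $v\in I$ with $x_nv=0$. Choose $r\geq n$ such that $x_jv=0$ for $j>r$, and put $R_r=R/(x_j:j>r)\in\cL$. Since $x_nR_r\cong R_r/(x_n)$, there is a homomorphism $x_nR_r\to I$ sending $x_n$ to $v$. It extends to $R_r$, so $v\in x_nI$.
\end{proof}

The next result is proved in \cite[Prop.~3.1]{HNR} for the ring with relations $x_n^p=0$ in characteristic $p$. We need it over every field, so we include a proof. The idea of using a variable that acts trivially on the given complex is theirs.

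\begin{proposition}\label{P:nocompacts}
Every compact object of $\D(\cL)$ is zero.
\end{proposition}

\begin{proof}
Let $P$ be compact. By Lemma \ref{L:bounded}, we may assume that $P$ is a bounded complex of finite-dimensional modules. Then some $x_n$ kills every term of $P$.

Suppose that $H^i(P)\neq0$. Embed $P^i/dP^{i-1}$ in an injective object $I$, and let $\phi\colon P^i\to I$ be the resulting map. Put $J=J(I,n)$. As $x_n\phi=0$, the map $\phi$, placed in degree $i$, is a chain map $P\to\sigma^{\geq-m}J$ for every $m\geq-i$. A null-homotopy $h$ would give
\[
\phi=x_nh^i+h^{i+1}d=h^{i+1}d,
\]
which is impossible because $\phi$ does not vanish on cycles. The complexes $\sigma^{\geq-m}J$ are K-injective, so $\phi$ defines a non-zero element of $\colim_m\Hom_{\D(\cL)}(P,\sigma^{\geq-m}J)$. This contradicts Lemma \ref{L:continuous}(2).
\end{proof}

Put $\Lambda=K[x_0]/(x_0^2)$, and let $T$ be the complex $\cdots\xrightarrow{x_0}\Lambda\xrightarrow{x_0}\Lambda\xrightarrow{x_0}\cdots$. The following fact is well known.

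\begin{lemma}\label{L:dualnumbers}
Every acyclic complex $J$ of free $\Lambda$-modules is the direct sum of a contractible complex and copies of $T$.
\end{lemma}

\begin{proof}
Put $\bar J=J/x_0J$. In each degree, choose elements $c$ of $J$ that lift a basis of a complement to the cycles of $\bar J$. The elements $c$ and $dc$ are linearly independent modulo $x_0$. They therefore generate a contractible subcomplex of free modules. Free $\Lambda$-modules are injective, so this subcomplex is a direct summand.

After removing it, we may assume that $dJ\subseteq x_0J$. Then $d=x_0\delta$ for linear maps $\delta\colon\bar J^i\to\bar J^{i+1}$. We have $\operatorname{im}d\subseteq x_0J\subseteq\ker d$, and acyclicity makes both inclusions equalities. Hence every $\delta$ is bijective. Transporting a basis of $\bar J^0$ by the powers of $\delta$, and lifting to $J$, exhibits $J$ as a sum of copies of $T$.
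\end{proof}

\section{The general case}

Let $\cA$ and $\cS$ be as in Theorem \ref{T:realization}, and let $E$ be a complex in $\cA$ that detects $\cS$ as in Lemma \ref{L:detect}. Put $D=\bigoplus_nE^n\in\cA$. The differential of $E$ is an endomorphism $\partial$ of $D$ with $\partial^2=0$. For a $\Lambda$-module $V$, define
\[
g(V)=\ker\bigl(\partial\otimes1-1\otimes x_0\colon D\otimes_KV\to D\otimes_KV\bigr)\in\cA.
\]
The functor $g$ is $K$-linear and left exact, and it preserves filtered colimits and coproducts.

On $D\otimes_K\Lambda=D\oplus Dx_0$, the displayed map is $(a,b)\mapsto(\partial a,\partial b-a)$. So the second projection identifies $g(\Lambda)$ with $D$, and multiplication by $x_0$ with $\partial$. Applying $g$ termwise, we get
\begin{equation}\label{E:gT}
g(T)\cong\bigl(\cdots\xrightarrow{\partial}D\xrightarrow{\partial}D\xrightarrow{\partial}\cdots\bigr)\cong\bigoplus_{n\in\Z}E[n].
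\end{equation}

We regard $g$ as a functor on $\cL$, by restriction to $\Lambda\subseteq R$. For $N\in\D(\cL)$, let $I_N$ be a K-injective resolution of $N$ with injective terms. For $P\in\D(\cA)$, define a functor on $\D(\cL)$ by
\[
F_P(N)=\Hom_{\D(\cA)}\bigl(P,g(I_N)\bigr).
\]

\begin{lemma}\label{L:key}
Let $P$ be a compact object of $\D(\cA)$. Then $F_P$ is continuous if and only if $P\in\cS$.
\end{lemma}

\begin{proof}
Suppose that $P\in\cS$, and let $N=\bigoplus N_\alpha$. Since $\cL$ is locally noetherian, the cone $J$ of $\bigoplus I_{N_\alpha}\to I_N$ is an acyclic complex of injectives. By Lemmas \ref{L:periodic} and \ref{L:dualnumbers} and by \eqref{E:gT}, the complex $g(J)$ is homotopy equivalent to a direct sum of shifts of $E$. Hence $\Hom(P,g(J)[n])=0$ for all $n$, and
\[
\bigoplus F_P(N_\alpha)=\Hom\Bigl(P,g\bigl(\textstyle\bigoplus I_{N_\alpha}\bigr)\Bigr)\longrightarrow F_P(N)
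\]
is an isomorphism.

Conversely, suppose that $F_P$ is continuous. Let $J=J(I,0)$, where $I\in\cL$ is a non-zero injective. The complexes $\sigma^{\geq-m}J$ are K-injective. By the compactness of $P$ and Lemma \ref{L:continuous}(2),
\[
\Hom(P,g(J))=\colim_m\Hom\bigl(P,g(\sigma^{\geq-m}J)\bigr)=\colim_mF_P(\sigma^{\geq-m}J)=0.
\]
Over $\Lambda$, the complex $J$ is a non-zero sum of copies of $T$. So $E$ is a summand of $g(J)$, and $P\in\cS$.
\end{proof}

We now glue $\cA$ to $\cL$ along the functor $f=\bigoplus_{r\in\N}g$. Taking infinitely many copies of $g$ ensures that the discontinuity of $F_P$ cannot be cancelled by that of a representable functor.

Let $\cG$ be the category of triples $(A,V,u)$, where $A\in\cA$, $V\in\cL$ and $u\colon A\to f(V)$. A morphism $(A,V,u)\to(A',V',u')$ is a pair $(a,v)$ with $f(v)u=u'a$.

\begin{lemma}\label{L:grothendieck}
The category $\cG$ is Grothendieck abelian. If $\cA$ is locally noetherian or locally finite, then so is $\cG$.
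\end{lemma}

\begin{proof}
Colimits in $\cG$ are computed componentwise. So are kernels, because $f$ is left exact. Thus $\cG$ is abelian and cocomplete, and its filtered colimits are exact.

Since $f$ preserves directed unions, $(A,V,u)$ is the directed union of its subobjects $(u^{-1}f(V'),V',u)$, with $V'\subseteq V$ finite-dimensional. It follows that $\cG$ is generated by the triples $(U,V',u')$ in which $V'$ is finite-dimensional and $U$ is zero or belongs to a fixed set of generators of $\cA$. Up to isomorphism, these form a set. Such a triple is noetherian, or of finite length, whenever $U$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:realization}]
Claim (3) is Lemma \ref{L:grothendieck}. Consider the functors
\begin{gather*}
i^*(A,V,u)=A,\qquad j^*(A,V,u)=V,\\
i_*A=(A,0,0),\qquad j_!V=(0,V,0),\qquad j_*V=(f(V),V,\id).
\end{gather*}
The first four are exact and preserve coproducts. The functor $i^*$ is left adjoint to $i_*$, and $j^*$ is left adjoint to $j_*$. There is a natural exact sequence
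\begin{equation}\label{E:ses}
0\longrightarrow j_!j^*Y\longrightarrow Y\longrightarrow i_*i^*Y\longrightarrow0.
\end{equation}
The adjunction between $i^*$ and $i_*$ passes to the derived categories, and $i^*i_*=\id$. This proves (1).

For (2), let $X\in\D(\cG)$, and put $P=i^*X$ and $M=j^*X$. By \eqref{E:ses} and Lemma \ref{L:continuous}(1), the object $X$ is compact if and only if $\Hom(X,i_*(-))$ and $\Hom(X,j_!(-))$ are both continuous. The first condition says that $P$ is compact in $\D(\cA)$, and we assume this from now on.

The functor $j_*$ has an exact left adjoint, so it preserves K-injective complexes. Therefore $\Hom(X,j_*I_N)=\Hom(M,N)$ for $N\in\D(\cL)$. Since $P$ is compact, we also have $\Hom(X,i_*f(I_N))=\bigoplus_rF_P(N)$. Taking $Y=j_*I_N$ in \eqref{E:ses}, we obtain a long exact sequence, natural in $N$:
\begin{multline}\label{E:les}
\cdots\to\Hom(X,j_!N)\to\Hom(M,N)\xrightarrow{\ \theta\ }\bigoplus_{r\in\N}F_P(N)\\
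\to\Hom(X,j_!N[1])\to\cdots.
\end{multline}

Suppose that $X=i_*P$ with $P\in\cS$. Then $M=0$, and $F_P$ is continuous by Lemma \ref{L:key}. By \eqref{E:les}, the functor $\Hom(X,j_!(-))$ is continuous. So $X$ is compact.

Conversely, suppose that $X$ is compact. The element $\theta(\id_M)$ has only finitely many non-zero components. Choose $r$ such that its $r$th component vanishes. By naturality, the $r$th component of $\theta$ vanishes for every $N$. So \eqref{E:les} embeds the $r$th copy of $F_P$ in the continuous functor $\Hom(X,j_!(-)[1])$. By Lemma \ref{L:continuous}(1), $F_P$ is continuous, and Lemma \ref{L:key} gives $P\in\cS$.

Both neighbours of $\Hom(M,-)$ in \eqref{E:les} are now known to be continuous. Hence $M$ is compact, and $M=0$ by Proposition \ref{P:nocompacts}. By \eqref{E:ses}, we conclude that $X\cong i_*P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:negative}]
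Let $\Gamma$ and $\cS$ be as in Theorem \ref{T:kronecker} below, and apply Theorem \ref{T:realization} with $\cA=\Mod(\Gamma)$. We obtain a locally finite $K$-linear Grothendieck category $\cG$ with $\D(\cG)^c\simeq\cS$. So $\D(\cG)^c$ has the two required enhancements.

The objects of finite length in $\cG$ are the triples $(A,V,u)$ with $A$ and $V$ finite-dimensional. The spaces of morphisms between them are thus finite-dimensional. By \cite[Thm.~5.1]{Tak}, a locally finite $K$-linear category with this property is the category of comodules over a $K$-coalgebra.
\end{proof}

\appendix

\section{A graded Kronecker category has two enhancements}\label{A:kronecker}

Let $k$ be a field and let $K=k(t_1,\dots,t_7)$. The purpose of this appendix is to prove the following result.

\begin{theorem}\label{T:kronecker}
There are a finite-dimensional $K$-algebra $\Gamma$ and a thick subcategory $\cS\subseteq\D(\Mod(\Gamma))^c$ such that $\cS$ has two $k$-linear dg enhancements whose underlying stable $\infty$-categories are not equivalent.
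\end{theorem}

The cup product of the partial derivatives,
\[
\eta(z_1,\dots,z_7)=\frac{\partial z_1}{\partial t_1}\cdots\frac{\partial z_7}{\partial t_7},
\]
is a normalized Hochschild cocycle of the $k$-algebra $K$. Its antisymmetrization takes the value $1$ at $(t_1,\dots,t_7)$, whereas the antisymmetrization of a coboundary vanishes. So the class of $\eta$ in $\Ext^7_{K\otimes_kK}(K,K)$ is non-zero.

Consider the graded category with two objects $a$ and $b$, and with
\[
\hom(a,a)=\hom(b,b)=K,\qquad\hom(b,a)=0,\qquad\hom(a,b)=Ku\oplus Kv.
\]
Here $u$ has degree $0$, $v$ has degree $-6$, and composition is $K$-bilinear. For $c\in\{0,1\}$, we make it into a strictly unital $A_\infty$-category $\cB_c$ over $k$. The operation $m_2$ is composition. We put
\[
m_8(yu+y'v,z_1,\dots,z_7)=c\,y\,\eta(z_1,\dots,z_7)\,v\qquad\bigl(z_i\in\hom(a,a)\bigr),
\]
and let all other operations vanish. The $A_\infty$-relations with nine inputs hold because this formula is $K$-linear in the first argument and $\eta$ is a cocycle. Those with fifteen inputs hold because $m_8$ takes values in $Kv$ and vanishes when an input lies in $Kv$.

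Let $\cC_c$ be the $A_\infty$-category of twisted complexes over $\cB_c$; see \cite[Ch.~I, \S3]{Sei}. It is quasi-equivalent to a pretriangulated dg category over $k$. Recall that a twisted complex is a finite sum of shifts of objects, together with a strictly triangular differential. The $d$th operation of $\cC_c$ is the sum of the operations of $\cB_c$ over all ways of inserting differentials before, between and after the $d$ arguments.

\begin{lemma}\label{L:same}
There is a $k$-linear triangulated equivalence $H^0(\cC_0)\simeq H^0(\cC_1)$.
\end{lemma}

\begin{proof}
Call a twisted complex \emph{reduced} if all components of its differential go from shifts of $a$ to shifts of $b$. Call it \emph{short} if it is the cone of a closed morphism of degree $0$ between reduced ones. Reduced complexes are short.

The graded endomorphism rings of $a$ and $b$ are fields concentrated in degree $0$. So the triangulated subcategory generated by either object consists of finite sums of its shifts. Since $\hom(b,a)=0$, these two subcategories form a semiorthogonal decomposition of $H^0(\cC_c)$. Hence every object is isomorphic to a reduced one.

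Consider a non-zero term in the $d$th operation between short complexes, where $d\leq2$. The differential of a short complex $\Cone(\phi\colon X\to Y)$ is the sum of $\phi$ and the differentials of the reduced complexes $X[1]$ and $Y$. At most one differential of a reduced complex can be inserted in the whole term, because there are no morphisms from $b$ to $a$. Each of the $d+1$ short complexes contributes its $\phi$ at most once, because no component of its differential goes from $Y$ to $X[1]$. So the term has at most $d+1+(d+1)\leq6$ inputs, and does not involve $m_8$.

It follows that $\cC_0$ and $\cC_1$ have the same short complexes, with the same differentials and composition on their morphism spaces. This gives a $k$-linear equivalence $H^0(\cC_0)\simeq H^0(\cC_1)$. The shift functor preserves short complexes and is given by the same formulas for both values of $c$. The same is true of the standard triangles
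\[
X\xrightarrow{\phi}Y\longrightarrow\Cone(\phi)\longrightarrow X[1]
\]
with $X$ and $Y$ reduced. Every distinguished triangle is isomorphic to one of these, so the equivalence is triangulated.
\end{proof}

\begin{lemma}\label{L:different}
The stable $\infty$-categories underlying $\cC_0$ and $\cC_1$ are not equivalent.
\end{lemma}

\begin{proof}
Let $M=\hom_{\cC_1}(a,b)$. By the definition of $m_8$, the truncation triangle of the bimodule $M$ in $\D(K\otimes_kK)$ is, up to sign,
\begin{equation}\label{E:kinvariant}
K[6]\longrightarrow M\longrightarrow K\xrightarrow{\ \eta\ }K[7].
\end{equation}
We claim that it does not split even as a triangle of bimodule spectra.

Let $\mathbb S$ be the sphere spectrum. The elements $t_i$ define a map of ring spectra $\mathbb S[\N^7]\to K$. The composite
\[
K[T_1,\dots,T_7]=K\otimes_{\mathbb S}\mathbb S[\N^7]\longrightarrow K\otimes_{\mathbb S}K\longrightarrow K\otimes_kK
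\]
is the localization of an ordinary ring at the non-zero elements of $k[T_1,\dots,T_7]$. Restriction along a localization is fully faithful on derived categories. So $\eta$ remains non-zero over $K[T_1,\dots,T_7]$, and therefore over $K\otimes_{\mathbb S}K$. This proves the claim.

Now suppose that there is an equivalence of stable $\infty$-categories $\cC_1\to\cC_0$, and let $a'$ and $b'$ be the images of $a$ and $b$. The category $\cC_0$ is a $K$-linear dg category whose morphism complexes are finite-dimensional. Its Euler form
\[
\chi(X,Y)=\sum_n(-1)^n\dim_K\Hom(X,Y[n])
\]
has Gram determinant $1$ on the pair $(a,b)$, and $\dim_K\End(a')\cdot\dim_K\End(b')$ on the pair $(a',b')$. The classes of $a'$ and $b'$ generate the Grothendieck group, so the second determinant divides the first. Hence the unit maps $K\to\hom(a',a')$ and $K\to\hom(b',b')$ are equivalences.

The bimodule structure on $\hom(a',b')$ thus comes from its structure as a complex of $K$-vector spaces. In particular, this bimodule is the direct sum of its shifted cohomology groups. The equivalence then makes \eqref{E:kinvariant} split as a triangle of bimodule spectra, a contradiction.
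\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kronecker}]
Consider the quiver with arrows $0\to1\to\cdots\to7$ and one further arrow $0\to7$. Let $\Gamma$ be its path algebra over $K$, modulo all paths of length two. If $S_i$ denotes the simple representation at the vertex $i$, then $\Ext^n_\Gamma(S_i,S_j)$ has a basis indexed by the paths of length $n$ from $i$ to $j$. In particular, $\Gamma$ has finite global dimension and the $S_i$ are compact.

Put $a=S_0$ and $b=S_7[7]$. Both are exceptional, there are no morphisms of any degree from $b$ to $a$, and $\Hom(a,b[n])$ is $K$ for $n\in\{0,-6\}$ and zero otherwise. In the standard enhancement, the two identities and two cocycles representing these classes span a $K$-linear dg subcategory. It is isomorphic to $\cB_0$, and quasi-equivalent to the full dg subcategory on $a$ and $b$.

So the triangulated subcategory $\cS$ generated by $a$ and $b$ is equivalent to $H^0(\cC_0)$. It is generated by an exceptional collection in a category with finite-dimensional total morphism spaces, so it is admissible, and hence thick. By Lemma \ref{L:same}, both $\cC_0$ and $\cC_1$ are $k$-linear enhancements of $\cS$. By Lemma \ref{L:different}, they are not equivalent.
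\end{proof}

\end{document}
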